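# The Nosé–Hoover thermostat under Brownian heating relaxes exponentially up to the Gibbs threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog proved that the Nosé–Hoover dynamics under Brownian heating is geometrically ergodic with weights close to $e^{\beta_0H}$ for $\beta_0<0.427\ldots\times\beta$, and asked whether this threshold is optimal. We show that the optimal threshold is $\beta$. For potentials with $|\nabla^2U|\le C(1+|\nabla U|)^\zeta$, $\zeta<2$, we prove that this convergence holds if and only if $e^{-\beta U}$ satisfies a Poincaré inequality. We also treat logarithmic interactions and linear confinement, and obtain $L^2$ decay for singular potentials. When $|\nabla U|\to\infty$, the semigroup is compact and the best rate does not depend on the weight.

## 1. Introduction

### Setting

Consider $N$ particles in $\mathbb R^k$ with masses $m_i$, friction $\gamma$, thermostat mass $a$ and inverse temperature $\beta$, as in [H]. Put $n=kN$. Replace $q_i,p_i,U,a$ by $\sqrt{\beta m_i}\,q_i$, $\sqrt{\beta/m_i}\,p_i$, $\beta U$, $\beta a$. The equation for $X_t=(q_t,p_t,\xi_t)$ becomes

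$$dq=p\,dt,\qquad dp=-\nabla U(q)\,dt-(\xi+\Gamma)p\,dt+\sqrt{2\Gamma}\,dB,\qquad d\xi=a^{-1}(|p|^2-n)\,dt, \tag{1.1}$$

where $\Gamma=\operatorname{diag}(\gamma/m_i)$.

Throughout, $\mathcal O\subset\mathbb R^n$ is nonempty, open and connected, $0\le U\in C^\infty(\mathcal O)$, $\int e^{-U}<\infty$, and the sets $\{U\le L\}$ are compact subsets of $\mathcal O$. We write "$|\nabla U|\to\infty$" if $|\nabla U(q)|\to\infty$ as $U(q)\to\infty$. On $\mathcal X=\mathcal O\times\mathbb R^n\times\mathbb R$ set

$$H=U(q)+\tfrac12|p|^2+\tfrac a2\xi^2,\qquad \mu=\mathcal Z^{-1}e^{-H}dx .$$

Let $\pi$ be the $q$-marginal of the probability measure $\mu$. Let $P_t$ be the semigroup of (1.1) and $\mathscr L$ its generator. The weight $e^{\beta_0H}$ of [H] is now $e^{\theta H}$, with $\theta=\beta_0/\beta$.

### Previous results

Herzog [H] calls $U$ *normal* if $|\nabla U|\to\infty$ and $|\nabla^2U|=o(|\nabla U|^\zeta)$ for some $\zeta\in(1,2)$. Let $D_{\max}$ be the maximum of Dawson's integral. For normal $U$ and

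$$0<\varepsilon<\theta<1/(8D_{\max}^2)=0.427\ldots,$$

he constructs $W\in C^2(\mathcal X)$ and positive constants $\alpha,C,\eta$ such that

$$e^{(\theta-\varepsilon)H}\le W\le e^{(\theta+\varepsilon)H},\qquad \mathscr LW\le-\alpha W+C,\qquad \rho_W(\nu P_t,\mu)\le Ce^{-\eta t}\rho_W(\nu,\mu). \tag{1.2}$$

Here $t\ge0$, $\nu$ is any probability measure with $\nu(W)<\infty$, and $\rho_W(\nu,\nu')=\int(1+W)\,d|\nu-\nu'|$. He asks whether $1/(8D_{\max}^2)$ is optimal.

Guillin, Lu, Nectoux and Wu [GLNW] modified this construction to obtain smaller Lyapunov functions and quasi-stationary distributions. Their construction also uses Dawson's integral.

For equal masses, Leimkuhler, Sachs and Stoltz [LSS] proved exponential decay in $L^2(\mu)$. Their hypotheses include a Poincaré inequality and $|\nabla^2U|\le C(1+|\nabla U|)$, which excludes singular potentials. Finer $L^2$ estimates for smooth potentials are in [D, BLW]. Monmarché [M] showed that $L^2$ decay yields a non-explicit Lyapunov function for strongly hypoelliptic diffusions. For Langevin dynamics without a thermostat, singular potentials are treated in [HM, LM, CHSG].

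To my knowledge, Herzog's question has remained open.

### New results

For a vector field $G$, write $DG\le C$ if $v\cdot DG(q)v\le C|v|^2$ for all $q$ and $v$.

**Definition.** $U$ is *tame* if there are a bounded $C^1$ vector field $G$ on $\mathcal O$ and constants $C,m\ge1$ such that, with $g=G\cdot\nabla U$,

$$DG\le C,\qquad |\nabla U|+|\nabla^2U|\le C(1+g_+)^m .$$

Let $\mathcal B_\theta$ be the space of Borel functions with finite norm $\sup|f|e^{-\theta H}$. We also write $\mu$ for the operator $f\mapsto\mu(f)$. Consider the following property.

**(E$_\theta$)** We have $\mu(e^{\theta H})<\infty$, and there is $\eta>0$ such that, for each $t_1>0$,
$$\|P_t-\mu\|_{\mathcal B_\theta\to\mathcal B_\theta}\le C(t_1)e^{-\eta t}\qquad(t\ge t_1).$$

**Theorem 1.** *For tame $U$, the following are equivalent.*

- (a) $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}\le Ce^{-\eta t}$ *for some $C,\eta>0$ and all $t\ge0$.*
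- (b) (E$_\theta$) *holds for some $\theta\in(0,1)$.*
- (c) (E$_\theta$) *holds for every $\theta\in(0,1)$.*

**Theorem 2.** (i) *Let $U$ be tame. Suppose there are a bounded $C^1$ vector field $Y$ and a compact set $K\subset\mathcal O$ such that*

$$DY\le C,\qquad Y\cdot\nabla U\ge-C,\qquad Y\cdot\nabla U-\operatorname{div}Y\ge c_0>0\ \text{ outside }K. \tag{V}$$

*Then (a)–(c) hold. In particular, they hold if $U$ is tame and $|\nabla U|\to\infty$.*

(ii) *Suppose that, for some $\zeta\in[1,2)$,*

$$|\nabla^2U|\le C(1+|\nabla U|)^\zeta . \tag{S}$$

*Then $U$ is tame. Moreover, (a)–(c) hold if and only if $\pi$ satisfies the Poincaré inequality $\operatorname{Var}_\pi f\le C\,\pi(|\nabla f|^2)$ for bounded $f\in C^1(\mathcal O)$.*

**Theorem 3.** *Let $U$ be tame with $|\nabla U|\to\infty$, and let $t>0$. Then $P_t$ is compact on $\mathcal B_\theta$ for $0<\theta<1$ and on $L^r(\mu)$ for $1<r<\infty$. Its nonzero eigenvalues and their generalized eigenspaces are the same in all these spaces. Hence so is the best exponential rate of convergence.*

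**Corollary 4.** *If $U$ is tame and (a)–(c) hold, then (1.2) holds for all $0<\varepsilon<\theta<1$.*

Normal potentials satisfy (S) and $|\nabla U|\to\infty$. **Thus Herzog's theorem holds with $\beta_*=\beta$.**

The range of $\theta$ is sharp. For $\theta\ge1$ we have $\mu(e^{\theta H})=\infty$, while the drift inequality in (1.2) forces $\mu(W)<\infty$. Also (E$_0$) fails, because $\xi_t\ge\xi_0-nt/a$.

Section 9 gives examples outside (S), including logarithmic gases with arbitrary masses at every temperature. Our rates are not explicit, so we do not improve the quantitative bounds of [LSS, D, BLW].

### Method

When $\xi\approx-R\ll0$ and $p$ stays small, the energy grows at rate $nR$. The flow expands volume at the same rate. Staying in this region for time $t$ therefore has probability about $e^{-nRt}$, which beats the gain $e^{\theta nRt}$ exactly when $\theta<1$. Proposition 8 turns such volume estimates into pointwise estimates with only a polynomial loss.

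## 2. Preliminaries

Positive constants $c,C$ may change from line to line. We write $\|\cdot\|$ for the $L^2(\mu)$ norm and $|S|$ for Lebesgue measure.

### Standard facts

Itô's formula gives

$$dH(X_t)=(-n\xi-p\cdot\Gamma p+\operatorname{tr}\Gamma)\,dt+p\cdot\sqrt{2\Gamma}\,dB. \tag{2.1}$$

So $\mathscr LH\le C(1+H)$, and the process does not explode.

Let $\mathcal Rf(q,p,\xi)=f(q,-p,-\xi)$. The formal adjoint of $\mathscr L$ in $L^2(\mu)$ is $\mathcal R\mathscr L\mathcal R$. Consequently

$$P_t^*=\mathcal RP_t\mathcal R,\qquad \mu P_t=\mu, \tag{2.2}$$

and for $f\in C_c^\infty$ the continuous function $u=P_tf$ solves $\partial_tu=\mathscr Lu$ in distributions. To justify this, cut off the coefficients and add a killing term outside $\{H\le j\}$. This gives an adjoint pair of sub-Markov generators with smooth, compactly supported coefficients. Then let $j\to\infty$, using non-explosion.

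Let $X^0$ be the drift field. The bracket $[\partial_{p_i},X^0]$ equals $\partial_{q_i}+2a^{-1}p_i\partial_\xi$ modulo the fields $\partial_{p_j}$, and $[\partial_{p_i},[\partial_{p_i},X^0]]=2a^{-1}\partial_\xi$. By Hörmander's theorem [Hö], $\partial_t-\mathscr L$ and $\mathscr L+\alpha$ are hypoelliptic. By the closed graph theorem, the $L^1_{\rm loc}$ and $C^\infty$ topologies agree on solutions of $\partial_tu=\mathscr Lu$. Since $P_t$ contracts $L^1(\mu)$, we get $P_t(x,\cdot)\le C(t,x)\mu$ for $t>0$, and:

**(R)** The map $f\mapsto P_tf(x)$ is continuous from $L^1(\mu)$ to $C^\infty((0,\infty)\times\mathcal X)$.

### Tame potentials

**Lemma 5.** (i) *Condition (S) implies tameness.*

(ii) *If $U$ is tame, then $g\ge-C$. If also $M\ge1$ and $|\nabla U(q)|\le M$, then the closed ball of radius $cM^{-m}$ about $q$ lies in $\mathcal O$, and $|\nabla U|\le2M$ on it.*

*Proof.* (i) Put $\omega=(1+|\nabla U|^2)^{1/2}$ and $G=\omega^{-\zeta}\nabla U$, a variant of the field in [HM]. Then $|G|\le1$, $|DG|\le C$ and $g\ge\omega^{2-\zeta}-1$.

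(ii) Where $g\le0$ we have $|\nabla U|\le C$, so $g\ge-C$. Also $|\nabla^2U|\le C(1+|\nabla U|)^m$. Along a ray from $q$, as long as $|\nabla U|\le2M$, the gradient changes at rate at most $CM^m$. On such a segment $U$ stays bounded, so the segment cannot reach $\partial\mathcal O$. ∎

From now on $U$ is tame and $\theta\in(0,1)$. Constants may depend on $\theta$. The initial point is $x=(q,p,\xi)$. Put

$$V=e^{\theta H},\qquad Q_tf=Q^\theta_tf=V^{-1}P_t(Vf),\qquad Z_t=\frac{V(X_t)}{V(x)},\qquad A_t=\int_0^t|p_s|^2ds .$$

Thus $Q_t1(x)=\mathbf E_xZ_t$ and $\xi_t=\xi+(A_t-nt)/a$.

**Lemma 6.** *For every stopping time $\tau\le t$,*

$$\mathbf E_x[Z_\tau e^{cA_\tau}]\le e^{n|\xi|t+C(t+t^2)},\qquad Q_t1(x)\le e^{-\theta n\xi t+C(t+t^2)} .$$

*Proof.* Let $\mathcal E$ be the stochastic exponential of $\theta\int p\cdot\sqrt{2\Gamma}\,dB$. By (2.1),

$$Z_\tau=\mathcal E_\tau\exp\Big(-\theta n\int_0^\tau\xi_s\,ds-\theta(1-\theta)\int_0^\tau p_s\cdot\Gamma p_s\,ds+\theta\tau\operatorname{tr}\Gamma\Big).$$

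Now use $\mathbf E\,\mathcal E_\tau\le1$ and $\xi_s\ge\xi-ns/a$. ∎

## 3. From volume estimates to pointwise estimates

We will use the bound $\mathbf P(\sup_{s\le t}|N_s|\ge r)\le2e^{-r^2/(2v)}$ for a continuous local martingale with $N_0=0$ and $\langle N\rangle_t\le v$.

**Lemma 7.** *There is $\ell_1$ such that the following holds for all large $M$, with $h=M^{-m-6}$. Let $y=(q,p,\xi)$ satisfy $|\nabla U(q)|,|p|,|\xi|\le M$. Then there is an event $\Omega_y\in\mathcal F_h$ such that:*

1. $\mathbf P_y(\Omega_y^c)\le e^{-M}$;
2. *on $\Omega_y$ we have $|p_h-p|\le1$, $|\nabla U(q_h)|\le2M$ and $H(X_h)\le H(y)+1$;*
3. $\mathbf P_y(X_h\in E,\ \Omega_y)\le M^{\ell_1}|E|$ *for every Borel set $E$.*

*Proof.* Let $\sigma$ be the exit time from $\{|q'-q|<cM^{-m},\ |p'-p|<1,\ |\xi'-\xi|<1\}$. By Lemma 5, the drift $b$ of the momentum satisfies $|b|\le CM^2$ up to time $\sigma$. Define

$$N_s=\int_0^{s\wedge\sigma}(2\Gamma)^{-1/2}b\cdot dB,\qquad \Omega_y=\Big\{\sup_{s\le h}|\sqrt{2\Gamma}B_s|\le M^{-2},\ N_h\le1\Big\}.$$

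Since $\langle N\rangle_h\le CM^{-3}$, we have $\mathbf P_y(\Omega_y^c)\le Ce^{-cM^3}$. This proves 1.

On $\Omega_y$, for $s\le h\wedge\sigma$,

$$|q_s-q|\le2Mh,\qquad |p_s-p|\le2M^{-2},\qquad |\xi_s-\xi|\le CM^2h .$$

Hence $\sigma>h$, and 2 follows.

Let $d\tilde{\mathbf P}=e^{-N_h-\langle N\rangle_h/2}d\mathbf P_y$. On $\Omega_y$ we have $d\mathbf P_y/d\tilde{\mathbf P}\le e^2$. By Girsanov's theorem, $w_s=\sqrt{2\Gamma}B_s+\int_0^{s\wedge\sigma}b$ is a $\tilde{\mathbf P}$-Brownian motion with covariance $2\Gamma$. On $\Omega_y$ we have $p_s=p+w_s$, so

$$X_h=\Big(q+hp+\int_0^hw,\ \ p+w_h,\ \ \xi+\frac1a\Big(h|p|^2-nh+2p\cdot\int_0^hw+\int_0^h|w|^2\Big)\Big).$$

This is an affine image, with determinant $1/a$, of the vector $(\int_0^hw,\ w_h,\ \int_0^h|w|^2)$. We claim that this vector has a density bounded by $Ch^{-2n-2}$, which gives 3.

By scaling it suffices to take $h=1$. The first two components form a nondegenerate Gaussian vector. Given them, $w$ is a Gaussian element of $L^2([0,1];\mathbb R^n)$. Its covariance has infinite rank and does not depend on the conditioning. Let $\lambda_1,\lambda_2,\lambda_3>0$ be three of its eigenvalues. Whatever the conditional mean, the conditional characteristic function of $\int_0^1|w|^2$ at $z$ has modulus at most $\prod_{j\le3}(1+4\lambda_j^2z^2)^{-1/4}$. This is integrable in $z$, so the conditional density is uniformly bounded. ∎

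**Proposition 8.** *There are constants $c,C,\ell$ with the following property. Let $\Lambda\ge C$, $|\xi|\le2\Lambda$ and $6/\Lambda\le t\le\sqrt\Lambda$. Define*

$$S=\{y=(q',p',\xi')\in\mathcal X:\ |q'-q|\le\Lambda,\ |p'|\le\Lambda^2,\ |\xi'-\xi|\le\Lambda,\ H(y)\ge H(x)-\Lambda\},$$

$$S'=S\cap\{|\nabla U|\le\Lambda^\ell\},\qquad I_\vartheta(u)=\int_{S'}Q^\vartheta_u1_S(y)\,dy\quad(0\le\vartheta\le1).$$

*Then*

$$Q_t1(x)\le\Lambda^\ell\sup_{t/2\le u\le t}I_\theta(u)+e^{-c\Lambda+C(1+|\xi|t+t^2)} . \tag{3.1}$$

*Proof.* **Step 1: negligible events.** Call an event $E$ negligible if $\mathbf E_x[Z_t1_E]$ is bounded by the last term of (3.1), for suitable $c,C$. The following events are negligible.

- The event $\{A_t>a\Lambda\}$, by Lemma 6.
- Any event of probability at most $e^{-\Lambda}$. Use Hölder's inequality and Lemma 6 with $(1+\theta)/2$ in place of $\theta$.
- The event that $H(X_r)$ reaches $H(x)-\Lambda$ by time $t$. At the hitting time, $Z=e^{-\theta\Lambda}$ and the thermostat is at least $\xi-nt/a$. Apply the strong Markov property and Lemma 6.

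Let $E_0$ be the event that $A_t\le a\Lambda$ and $H(X_r)>H(x)-\Lambda$ for all $r\le t$. Its complement is negligible. On $E_0$ we have $|q_r-q|\le\sqrt{ta\Lambda}\le\Lambda$ and $|\xi_r-\xi|\le\Lambda$. Hence

$$\text{on }E_0,\quad X_r\in S\ \text{ whenever } r\le t\text{ and }|p_r|\le\Lambda^2. \tag{3.2}$$

**Step 2: reaching a point of moderate force.** Put $s=1/\Lambda$ and $M=\Lambda^{2m+1}$. Let $\tau$ be the hitting time of

$$\{|\nabla U|\le M,\ |p|\le\Lambda^2-1,\ |\xi|\le M\}.$$

We use the virial identity

$$d(p\cdot G)=\big(p\cdot DG\,p-g-G\cdot(\xi+\Gamma)p\big)dr+dN,\qquad dN=G\cdot\sqrt{2\Gamma}\,dB .$$

The event $\{\sup_{r\le s}|N_r|>\Lambda\}$ has probability at most $2e^{-c\Lambda^3}$, so it is negligible. Work on $E_0$, outside this event.

Choose $r_1\in[0,s/3]$ and $r_2\in[2s/3,s]$ with $|p_{r_i}|^2\le3a\Lambda^2$. We have $\int_0^s|p|\le\sqrt a$ and $|\xi_r|\le3\Lambda$. Integrating the identity gives $\int_{r_1}^{r_2}g\le C\Lambda$. Since $g\ge-C$, it follows that

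$$\int_{r_1}^{r_2}(g_++|p|^2)\,dr\le C\Lambda .$$

So $g_++|p|^2\le C\Lambda^2$ at some time in $[0,s]$. At that time $|\nabla U|\le C\Lambda^{2m}\le M$, by tameness. Thus $\tau\le s$.

**Step 3: smoothing.** Let $h\le s$ be as in Lemma 7. Let $\Omega_*$ be the event that $\tau\le s$ and that $\Omega_{X_\tau}$ occurs for the process restarted at $\tau$. By Step 2 and Lemma 7, $\Omega_*^c$ is negligible. By (3.2),

$$E_0\cap\Omega_*\subset E_1:=\Omega_*\cap\{X_{\tau+h}\in S'\}.$$

On $E_0$, we have $|p_r|\le\Lambda^2$ for at least half of the times $r\in[t-s,t]$. For $r$ in this interval, Lemma 6 gives $Q_{t-r}1\le C$ on $S$. Since $E_1\in\mathcal F_{2s}$, the Markov property at time $r$ gives

$$\mathbf E_x[Z_t1_{E_0\cap\Omega_*}]\le\frac2s\int_{t-s}^t\mathbf E_x[Z_t1_{E_1}1_S(X_r)]\,dr\le\frac Cs\int_{t-s}^t\mathbf E_x[Z_r1_{E_1}1_S(X_r)]\,dr .$$

Now apply the strong Markov property at $\tau+h$, and then Lemma 7 conditionally on $\mathcal F_\tau$. On $E_1$ we have $r-\tau-h\in[t/2,t]$ and $Z_{\tau+h}\le eZ_\tau$. Therefore

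$$\mathbf E_x[Z_r1_{E_1}1_S(X_r)]=\mathbf E_x\big[1_{E_1}Z_{\tau+h}\,Q_{r-\tau-h}1_S(X_{\tau+h})\big]\le eM^{\ell_1}\,\mathbf E_x[Z_{\tau\wedge s}]\sup_{t/2\le u\le t}I_\theta(u).$$

Finally, $\mathbf E_xZ_{\tau\wedge s}\le C$ by Lemma 6. ∎

We record how to estimate $I_\theta$. We have

$$I_\vartheta(u)=\int_{S'}\int_Se^{\vartheta(H(z)-H(y))}P_u(y,dz)\,dy ,$$

which is log-convex in $\vartheta$ by Hölder's inequality. Moreover

$$I_0\le|S|,\qquad I_1\le|S|,\qquad |S|\le C\Lambda^{3n+1}. \tag{3.3}$$

The bound on $I_1$ follows from the invariance of $\mu$. This use of convexity between $\vartheta=0$ and $\vartheta=1$ is familiar from fluctuation theorems [LS].

## 4. Large values of the thermostat

**Proposition 9.** *For every $t_1>0$ there are $c,C$ such that*

$$Q_t1(x)\le Ce^{Ct-c|\xi|}\qquad(t\ge t_1,\ x\in\mathcal X).$$

*Proof.* Fix a small $t_0\le t_1$, and first let $t\in[t_0,2t_0]$. Lemma 6 gives the bound on any region $\{\xi\ge-R_0\}$. So let $\xi=-R$ with $R$ large, and apply Proposition 8 with $\Lambda=R/2$. If $t_0$ is small enough, the last term of (3.1) is at most $Ce^{-cR}$.

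To bound $I_0(u)$, fix the Brownian path. Then (1.1) is an ordinary differential equation for $(q,p-\sqrt{2\Gamma}B,\xi)$. Its time-$u$ map $y\mapsto X_u(y)$ is injective and $C^1$ on the open set where it is defined. By Liouville's formula, its Jacobian is

$$\exp\Big(-n\int_0^u\xi_r\,dr-u\operatorname{tr}\Gamma\Big).$$

If $X_u(y)\in S$, then $\xi_r\le\xi_u+nu/a\le-R/2+nu/a$ for all $r\le u$. The Jacobian is then at least $ce^{nRu/2}$. Changing variables and averaging over the Brownian path gives

$$I_0(u)\le Ce^{-nRu/2}|S| .$$

Hence, for $u\in[t/2,t]$,

$$I_\theta(u)\le I_0(u)^{1-\theta}I_1(u)^\theta\le CR^{3n+1}e^{-(1-\theta)nRt_0/4}.$$

Since $\theta<1$, this proves the claim for $t\in[t_0,2t_0]$. For larger $t$, write $t=t'+jt_0$ with $t'\in[t_0,2t_0]$, and use $Q_t1\le(\sup Q_{t_0}1)^j\,Q_{t'}1$. ∎

We will also need an $L^2$ consequence. By Cauchy–Schwarz, $|P_tf|^2\le P_tV\cdot P_t(|f|^2/V)$. Using (2.2) and $\mathcal RV=V$, we obtain for every Borel function $w\ge0$

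$$\int w\,|P_tf|^2d\mu\le\sup(w\,Q_t1)\,\sup(Q_t1)\,\|f\|^2. \tag{4.1}$$

In particular,

$$\|\xi\,P_tf\|\le C\|f\|\qquad(1\le t\le2). \tag{4.2}$$

## 5. Proof of Theorem 1

**(a) implies (c).** By Proposition 9 there is $\kappa$ such that $Q_t1(x)\le1/2$ whenever $t\ge1$ and $|\xi|\ge\kappa t$.

For $|\xi|\le\kappa t$ and $t$ large, apply Proposition 8 with $\Lambda=t^3$. Let $f=e^{H/2}1_S$. Then $\mathcal Z\|f\|^2=|S|$ and $\mu(f)^2\le\mu(S)\|f\|^2$. By (a),

$$I_{1/2}(u)\le\mathcal Z\,\langle f,P_uf\rangle_{L^2(\mu)}\le|S|\,\big(Ce^{-\eta u}+\mu(S)\big).$$

Log-convexity and (3.3) now give

$$Q_t1(x)\le Ct^{C}\big(Ce^{-\eta t/2}+\mu(S)\big)^{2\min(\theta,1-\theta)}+e^{-ct^3+C(1+t^2)} .$$

For fixed $t$, we have $\mu(S)\le\mu(H\ge H(x)-t^3)\to0$ as $H(x)\to\infty$. So there are $T\ge1$ and a compact set $K\subset\mathcal X$ with

$$Q_T1\le\tfrac34\ \text{ outside }K,\qquad\text{and hence}\qquad P_TV\le\tfrac34V+C. \tag{5.1}$$

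Iterate (5.1) and use invariance and Jensen's inequality. This gives

$$\mu(V\wedge L)\le\mu\big(((3/4)^jV+4C)\wedge L\big).$$

Letting $j\to\infty$ and then $L\to\infty$ shows that $\mu(V)<\infty$.

We finish with a standard quasi-compactness argument (cf. [W]). Since $\mathcal B_\theta\subset L^1(\mu)$, (R) and the Arzelà–Ascoli theorem show that $1_KP_T$ is compact on $\mathcal B_\theta$. The operator $1_{K^c}P_T$ has norm at most $3/4$. So every spectral value $\lambda$ of $P_T-\mu$ with $|\lambda|>3/4$ is an eigenvalue.

Suppose $(P_T-\mu)f=\lambda f$ with $|\lambda|\ge1$. By (a) and the density of $L^2$ in $L^1$, we have $\lambda^jf=(P_{jT}-\mu)f\to0$ in $L^1(\mu)$. So $f=0$ almost everywhere, and then $f=\lambda^{-1}(P_T-\mu)f=0$ everywhere. Thus $P_T-\mu$ has spectral radius less than $1$. Together with Proposition 9, this gives (E$_\theta$).

**(c) implies (b).** This is trivial.

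**(b) implies (a).** Let $k_t(x,y)$ be the kernel of $P_t-\mu$ with respect to $\mu$. For $t\ge1$, (E$_\theta$) says that

$$\int|k_t(x,y)|V(y)\,\mu(dy)\le Ce^{-\eta t}V(x).$$

By (2.2) and $\mathcal RV=V$, the transposed kernel satisfies the same bound almost everywhere. Schur's test gives (a). ∎

## 6. Proof of Theorem 2

### Part (i)

If $|\nabla U|\to\infty$, then $g\to\infty$ by tameness, and $Y=G$ satisfies (V). It remains to show that (V) implies (a). As in $L^2$ hypocoercivity [DMS], we compare a solution with its average over $p$.

Suppose (a) fails. Then $P_2-\mu$ has norm $1$. So there are bounded real functions $f_j$ with

$$\mu(f_j)=0,\qquad\|f_j\|=1,\qquad\|P_2f_j\|\to1 .$$

Put $u_j(t,x)=P_tf_j(x)$, and write $\iint$ for $\int_1^2\int_{\mathcal X}\cdot\ d\mu\,dt$.

**Step 1: $u_j\to0$ locally.** For the stationary process, $u_j(2-s,X_s)$, $0\le s\le1$, is a bounded martingale. Itô's isometry gives

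$$2\iint|\Gamma^{1/2}\nabla_pu_j|^2=\|P_1f_j\|^2-\|P_2f_j\|^2\to0. \tag{6.1}$$

By (R), a subsequence converges locally smoothly to a solution $u$. On $[1,2]\times\mathcal X$ this limit does not depend on $p$, so

$$\partial_tu=p\cdot\nabla_qu+a^{-1}(|p|^2-n)\partial_\xi u .$$

Comparing powers of $p$, and using that $\mathcal O$ is connected, shows that $u$ is constant there. The $u_j$ have mean zero and are bounded in $L^2$, so the constant is $0$.

**Step 2: averaging over $p$.** Let $\Pi$ denote the Gaussian average over $p$. Put $\bar u_j=\Pi u_j$ and $v_j=u_j-\bar u_j$. We use the Gaussian Poincaré inequality and the Gaussian bound $\||p|v\|^2\le4\|\nabla_pv\|^2+2n\|v\|^2$. With (6.1), they give

$$\iint(1+|p|^2)v_j^2\to0 .$$

Write $u_j^2-\bar u_j^2=v_j(u_j+\bar u_j)$. Cauchy–Schwarz and (4.2) then give

$$\iint Fu_j^2-\iint(\Pi F)\,\bar u_j^2\to0\qquad\text{whenever }|F|\le C(1+|p|^2+|\xi|). \tag{6.2}$$

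We also have

$$\iint1_K(q)\,\bar u_j^2\to0. \tag{6.3}$$

Indeed, the region $|\xi|>R$ contributes at most $C/R^2$, by (4.2). On the region $|\xi|\le R$ we may restrict to $|p|\le1$ at the cost of a constant factor, since $\bar u_j$ does not depend on $p$. On the resulting compact set, both $u_j$ and $v_j$ tend to $0$ in $L^2$.

**Step 3: a virial inequality.** Let $y_L=\min(Y\cdot\nabla U,L)$. Let $\Sigma_L$ be the symmetric part of $DY$, with all eigenvalues below $-L$ replaced by $-L$. Both are bounded. Wherever either truncation is active, $y_L-\operatorname{tr}\Sigma_L\ge L-C$. So for large $L$,

$$y_L-\operatorname{tr}\Sigma_L\ge c_0\quad\text{outside }K .$$

Put $z=p\cdot Y(q)$, $\psi(z)=J\tanh(z/J)$ and $\phi=\psi(z)$. Then $\phi$ and $\nabla_p\phi$ are bounded, and

$$-\mathscr L\phi\ge F:=\psi'(z)\,(y_L-p\cdot\Sigma_Lp)+\psi'(z)\,Y\cdot(\xi+\Gamma)p-\psi''(z)\,Y\cdot\Gamma Y .$$

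The last two terms are odd in $p$, and $0\le1-\psi'(z)\le z^2/J^2$. So for large $J$,

$$\Pi F\ge c_0/2-C1_K(q),\qquad\Pi\phi=0. \tag{6.4}$$

Take $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. Apply Itô's formula to $\chi(2-s)\,\phi(X_s)\,u_j(2-s,X_s)^2$ for the stationary process. The stochastic integral is square integrable, by (6.1). Use $-\mathscr L\phi\ge F$ and take expectations:

$$\iint\chi Fu_j^2\le-\iint\chi'\phi\,u_j^2+C\iint\big(|\nabla_pu_j|^2+|u_j||\nabla_pu_j|\big).$$

By (6.1), (6.2) and $\Pi\phi=0$, the right side tends to $0$. On the other hand, $\iint\chi\bar u_j^2\to1$. So by (6.2)–(6.4), the left side has lower limit at least $c_0/2$. This is a contradiction. ∎

### Part (ii)

Tameness is Lemma 5(i).

**Necessity of the Poincaré inequality** (cf. [EL]). Let $f\in C^1(\mathcal O)$ be bounded with $\pi(f)=0$. We have $f(q_t)-f(q_0)=\int_0^tp_s\cdot\nabla f(q_s)\,ds$. By stationarity, $\|P_tf-f\|\le t\|\nabla f\|$. Under (a), choose $t$ so that $P_t-\mu$ has norm at most $1/2$. Then $\|f\|\le2t\|\nabla f\|$.

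**Sufficiency.** We construct a field satisfying (V). Write $\delta Y=Y\cdot\nabla U-\operatorname{div}Y$. Fix $0\le b\in C_c^\infty(\mathcal O)$ with $b\not\equiv0$. The Poincaré inequality gives $\lambda>0$ such that

$$\pi(|\nabla f|^2+bf^2)\ge2\lambda\,\pi(f^2)\qquad(f\in C_c^\infty(\mathcal O)).$$

By the Allegretto–Piepenbrink argument, there is a smooth $\varphi>0$ on $\mathcal O$ with

$$-\Delta\varphi+\nabla U\cdot\nabla\varphi+(b-\lambda)\varphi=0 .$$

To construct it, solve this equation with boundary value $1$ on smooth connected domains exhausting $\mathcal O$. The principal Dirichlet eigenvalues are positive, so the solutions exist and are positive. Normalize them at one point and pass to a limit by Harnack's inequality.

The field $Y_0=\nabla\log\varphi$ satisfies

$$\delta Y_0=\lambda-b+|Y_0|^2 .$$

Let $\omega=(1+|\nabla U|^2)^{1/2}$, so that $|\nabla\omega|\le C\omega^\zeta$. By Lemma 5(ii), Harnack's inequality and interior Schauder estimates, $Y_0$ and $DY_0$ are bounded on each set $\{\omega\le2L\}$.

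Let $\chi=\chi_0(\omega/L)$, where $\chi_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Outside $\operatorname{supp}b$,

$$\delta(\chi^2Y_0)=\chi^2(\lambda+|Y_0|^2)-2\chi\nabla\chi\cdot Y_0\ge\lambda\chi^2-|\nabla\chi|^2\ge\lambda\chi^2-CL^{2\zeta-2}1_{\{\omega>L\}} .$$

Next let $Y_1=\rho\nabla U$, where $\rho=(1+\omega^2/L^2)^{-1}$. Then $|DY_1|\le C\rho\,\omega^\zeta$, so

$$\delta Y_1\ge\rho(\omega^2-1-C\omega^\zeta)\ge\tfrac12\rho\,\omega^2-C_1\ge\tfrac14L^21_{\{\omega>L\}}-C_1 .$$

The constants $C$ and $C_1$ do not depend on $L$. Set

$$Y=\chi^2Y_0+\frac{\lambda}{2C_1}Y_1 .$$

Since $2\zeta-2<2$, for large $L$ we have $\delta Y\ge\lambda/2$ outside $\operatorname{supp}b$. Also $Y$, $DY$ and $Y\cdot\nabla U$ are bounded. So (V) holds, and part (i) applies. ∎

## 7. Proof of Theorem 3

Fix $t>0$. We first show that

$$Q_t1(x)\to0\quad\text{as }H(x)\to\infty. \tag{7.1}$$

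By Proposition 9, it suffices to treat bounded $\xi$. Fix a large $\Lambda$ in Proposition 8. Since $|\nabla U|\to\infty$, we have $H\le C(\Lambda)$ on $S'$. Thus $S'$ is empty once $H(x)>C(\Lambda)+\Lambda$, and only the last term of (3.1) remains. Letting $\Lambda\to\infty$ proves (7.1).

Let $K_j=\{H\le j\}$. By (7.1), $1_{K_j^c}P_t\to0$ in operator norm on $\mathcal B_\theta$. By (4.1), the same holds on $L^2(\mu)$. By interpolation with $L^1$ and $L^\infty$, it holds on $L^r(\mu)$ for $1<r<\infty$. By Theorem 2(i), all these spaces map continuously into $L^1(\mu)$. So (R) shows that $1_{K_j}P_t$ is compact on each of them. Hence $P_t$ is compact.

Let $\mathcal D$ be the space of bounded Borel functions with compact support. In each of our spaces, the range of $P_t$ lies in the closure of $\mathcal D$. The Riesz projection at a nonzero eigenvalue has finite rank. Its range is therefore the image of $\mathcal D$.

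For $f\in\mathcal D$, consider the resolvents $(z-P_t)^{-1}f$ computed in the different spaces. They are meromorphic $L^1(\mu)$-valued functions on $\mathbb C\setminus\{0\}$. They agree for large $|z|$, so their residues agree everywhere. Generalized eigenfunctions are continuous by (R). Hence the nonzero eigenvalues and their generalized eigenspaces coincide.

In particular, the spectral radius of $P_1-\mu$, which determines the best rate, is the same in all these spaces. ∎

## 8. Proof of Corollary 4

Take $T$ from (5.1), define $\alpha$ by $e^{\alpha T}=4/3$, and set

$$W_0=\int_0^Te^{\alpha s}P_sV\,ds .$$

By (R) and Lemma 6, $W_0$ is continuous. By Lemma 6 and Fatou's lemma, $P_sV\to V$ pointwise and locally boundedly as $s\to0$. So, in distributions,

$$(\mathscr L+\alpha)W_0=\tfrac43P_TV-V\le C .$$

By hypoellipticity, $W_0$ is smooth.

**Size of $W_0$.** Lemma 6 gives $W_0\le Ce^{C|\xi|}V$. For a lower bound, note that $\mathbf E_xH(X_s)\le C(1+H(x))$ for $s\le T$. Since $A_s=a(\xi_s-\xi)+ns$, it follows that

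$$\mathbf E_x|\xi_s|+\mathbf E_xA_s\le C\sqrt{1+H(x)} .$$

Then (2.1) gives $\mathbf E_xH(X_s)\ge H(x)-C\sqrt{1+H(x)}$. By Jensen's inequality,

$$|\log W_0-\theta H|\le C\sqrt{1+H}.$$

Put $W=\chi V+(1-\chi)W_0$, where $\chi\in C_c^\infty(\mathcal X;[0,1])$ equals $1$ on a large sublevel set of $H$. Then $W$ satisfies the first two assertions of (1.2), and $1+W$ is comparable to $W_0$.

**Contraction.** Let $|f|\le1+W$. We claim that

$$|P_tf-\mu(f)|\le Ce^{-\eta t}W\qquad(t\ge0). \tag{8.1}$$

For $t\le T+2$, this follows from the drift inequality, which gives $P_tW\le CW$ and $\mu(W)<\infty$.

Let $t\ge T+2$ and $s\in[0,T]$. Proposition 9 gives $|P_1f|\le CV$. So (E$_\theta$) gives $|P_{t-s}f-\mu(f)|\le Ce^{-\eta t}V$. Apply $P_s$ and integrate over $s\in[0,T]$ to obtain (8.1).

Finally, $(\nu P_t-\mu)(f)=(\nu-\mu)(P_tf-\mu(f))$. So (8.1) gives the last assertion of (1.2). ∎

## 9. Examples beyond normal potentials

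**Polynomials.** Let $U$ be a polynomial with $q\cdot\nabla U\ge c|q|^2-C$. Then $|\nabla U|\to\infty$, and $U$ is tame with $G=q/\sqrt{1+|q|^2}$. So all our results apply. An example is $q_1^2+q_2^2+q_1^2q_2^2$, which violates (S) along the axes.

**Particle systems.** In the physical positions $y_i\in\mathbb R^k$, let

$$U=\text{const}+\sum_i\Phi(y_i)+\sum_{i<j}u_{ij}(r_{ij}),\qquad r_{ij}=|y_i-y_j| ,$$

on a connected component of $\{r_{ij}>0\text{ for all }i\ne j\}$. Assume that $\Phi$ and the $u_{ij}$ are smooth and satisfy:

- $\Phi(y)=b|y|^s$ for large $|y|$, where $b>0$ and $s\ge1$;
- $u_{ij}'(r)\le-c/r$ and $|u_{ij}'(r)|+|u_{ij}''(r)|\le Cr^{-m}$ for $r\le r_0$;
- $u_{ij}'(r)\to0$ and $u_{ij}''(r)$ stays bounded as $r\to\infty$.

This includes Lennard-Jones, repulsive Riesz and logarithmic interactions. The logarithmic case violates (S), since $|\nabla^2U|\asymp|\nabla U|^2$ near a binary collision.

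**Proposition 10.** *For all masses and temperatures, $U$ is tame and (a)–(c) hold. If $s>1$, Theorem 3 also applies.*

*Proof.* The standing assumptions hold because $u_{ij}(r)=o(r)$ at infinity and $u_{ij}(r)\to\infty$ at $0$.

We use a mass-weighted version of the field of Lu and Mattingly [LM]. Put $w_i=\beta m_i$, so that $q_i=\sqrt{w_i}\,y_i$. Let

$$G=\nabla_q\Big(\sum_iw_i\sqrt{L^2+|y_i|^2}-\epsilon\sum_{i<j}w_iw_jr_{ij}\Big).$$

This field is bounded. Since each $r_{ij}$ is convex, $DG\le1/L$. Put

$$\sigma(y)=\frac{y}{\sqrt{L^2+|y|^2}},\qquad e_{ij}=\frac{y_i-y_j}{r_{ij}},\qquad F_i=\sum_{l\ne i}w_le_{il}.$$

Then $g=\sum_iT_i+\sum_{i<j}T_{ij}$, where

$$T_i=(\sigma(y_i)-\epsilon F_i)\cdot\nabla\Phi(y_i),\qquad T_{ij}=u_{ij}'(r_{ij})\,e_{ij}\cdot\big(\sigma(y_i)-\sigma(y_j)-\epsilon(F_i-F_j)\big).$$

The $F_i$ are bounded, and $|\sigma(y_i)-\sigma(y_j)|\le\min(2,r_{ij}/L)$. Monotonicity of $y\mapsto y/|y|$ gives $e_{ij}\cdot(F_i-F_j)\ge w_i+w_j$.

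Given $\delta>0$, choose $\epsilon$ small and then $L$ large. Then:

- $T_{ij}\ge c\epsilon/r_{ij}$ when $r_{ij}\le r_0$, and $T_{ij}\ge-\delta$ otherwise;
- $T_i\ge\frac b2|y_i|^{s-1}$ when $|y_i|\ge L$, and $T_i$ is bounded below everywhere;
- if $s=1$, then $T_i\ge-\delta$ everywhere.

Hence

$$1+g_+\ge c\Big(1+\sum_i|y_i|^{s-1}+\sum_{i<j}r_{ij}^{-1}\Big),$$

which proves tameness. If $s>1$, then $g\to\infty$, and so $|\nabla U|\to\infty$.

If $s=1$, take $\delta$ small and $L$ large. Then $g-\operatorname{div}G\ge b/4$ whenever some $|y_i|\ge L$ or some $r_{ij}$ is small enough. So (V) holds with $Y=G$. In both cases Theorem 2(i) applies. ∎
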